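\documentclass[oneside,leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\ga{\mathfrak{a}}
\def\gb{\mathfrak{b}}
\def\gf{\mathfrak{f}}
\def\gg{\mathfrak{g}}
\def\gh{\mathfrak{h}}
\def\gk{\mathfrak{k}}
\def\gl{\mathfrak{l}}
\def\gm{\mathfrak{m}}
\def\gn{\mathfrak{n}}
\def\gp{\mathfrak{p}}
\def\gs{\mathfrak{s}}
\def\gu{\mathfrak{u}}
\def\ggl{\mathfrak{gl}}
\def\gsl{\mathfrak{sl}}
\def\gso{\mathfrak{so}}
\def\gsp{\mathfrak{sp}}
\def\gsu{\mathfrak{su}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\HH{\mathbb{H}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

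\title{Parabolic Subgroups of Non--Finitary Direct Limit Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parabolic subgroups of the finitary direct limit Lie groups are known to come from generalized flags. We study direct limits of absolutely simple Lie groups along arbitrary embeddings. Our main result is that the maximal compact subgroup of a noncompact limit is itself parabolic, with exactly three families of exceptions. For a non--diagonal limit we prove more: every infinite--dimensional limit of semisimple subalgebras of bounded Dynkin index is parabolic. For diagonal limits, and for the Lie algebra of any locally finite associative algebra of countable dimension, we give criteria for parabolicity that make no reference to flags.
\end{abstract}

\section{Introduction and Basic Definitions}\label{sec1}

Let $\gg=\bigcup\gg_n$ be a \emph{locally simple} Lie algebra, that is, a strictly increasing union of finite--dimensional complex simple Lie algebras. After discarding some terms, each $\gg_n$ is classical of rank greater than $10$. Let $V_n$ be its natural module. The inclusion $\gg_n\subset\gg_{n+1}$ is \emph{diagonal} if
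$$V_{n+1}\cong V_n^{\oplus l_n}\oplus (V_n^*)^{\oplus r_n}\oplus(\text{a trivial module}),$$
where we take $r_n=0$ when $V_n$ is self--dual. If a composite of two such inclusions of classical algebras is diagonal, so are both factors \cite[Lemma 2.7]{BZ}. Hence the following classes do not depend on the exhaustion.
\medskip

\noindent\underline{$\gg$ is diagonal} if almost all the inclusions are diagonal. An example is $\gsl(2^\infty)$, obtained by iterating $\xi\mapsto\diag(\xi,\xi)$.
\smallskip

\noindent\underline{$\gg$ is finitary} if moreover $l_n+r_n=1$ for almost all $n$. Then $\gg$ is $\gsl(\infty;\C)$, $\gso(\infty;\C)$ or $\gsp(\infty;\C)$. If $\gg$ is diagonal and not finitary, the rank on $V_n$ of each nonzero element tends to infinity.
\smallskip

\noindent\underline{$\gg$ is non--diagonal} otherwise. An example is given by $V_{n+1}=S^2V_n$.
\medskip

Put $\widehat V_n=V_n\oplus V_n^*$ in type $A$ and $\widehat V_n=V_n$ in the other types. Let $A_n$ be the associative algebra generated by $\gg_n$ on $\widehat V_n$. It has an involution $*$ equal to $-1$ on $\gg_n$, and automorphisms of $\gg_n$ extend to $(A_n,*)$. For an associative algebra $A$ we write $\ggl(A)$ for its Lie algebra. If $A$ has a $\C$--linear involution we put $\gu(A)=\{a\mid a^*=-a\}$. Thus $\gu(A_n)$ is $\ggl(V_n)$ in type $A$ and $\gg_n$ otherwise. A diagonal inclusion extends to $A_n\subset A_{n+1}$.

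In a locally finite complex Lie algebra, a \emph{Borel subalgebra} is a maximal locally solvable subalgebra, and a subalgebra is \emph{parabolic} if it contains one. A real subalgebra is parabolic if its complexification is, and a subgroup is parabolic if its Lie algebra is. These are the conventions of \cite{DCPW}.

For finitary $\gg$ these subalgebras are known. The Borel subalgebras were found in \cite{DP1,DC}, the complex parabolic subalgebras in \cite{DCP}, and the real ones by Dan-Cohen, Penkov and Wolf in \cite{DCPW}. All are cut out by trace conditions from stabilizers of generalized flags. This is the structure theory behind the principal series of \cite{W}. For other $\gg$, the earlier work known to us \cite{DPW,DP2,FP} concerns only direct limits of finite--dimensional parabolic subgroups. Fresse and Penkov \cite[Section 4]{FP} observe that even these are not well described by flags in a given natural representation.

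In Section \ref{sec2} we obtain criteria for a complex subalgebra to be parabolic. In the associative setting, flags are replaced by one condition on nil bimodules and one on commutants (Theorems \ref{linear} and \ref{simple}). In the non--diagonal setting, a bound on the Dynkin index is enough (Theorem \ref{index}). The proof of the latter rests on the description of the ideals of $U(\gg)$ by Penkov and Petukhov \cite{PP}. Our Borel subalgebras are built by excluding unwanted elements stage by stage. That strategy is modeled on Popa's construction of a maximal abelian subalgebra of a $\mathrm{II}_1$ factor inside an irreducible subfactor \cite{Po}.

Section \ref{sec3} contains the main result, Theorem \ref{real}. It determines the real direct limit groups whose maximal compact subgroup is parabolic. Among the noncompact groups, the only ones for which this fails are the finitary groups, the holomorphic limits of hermitian groups, and the block diagonal limits of real or quaternionic special linear groups. In Section \ref{sec4} we deduce that, in all other cases, the riemannian symmetric space of the group is one of its real flag manifolds.

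We do not obtain a list of all parabolic subalgebras. In particular, general subalgebras of unbounded index in a non--diagonal $\gg$ are not treated.

\section{Complex Parabolic Subalgebras}\label{sec2}

\subsection{Forced Elements}

In this subsection $\gg=\bigcup\gg_n$ is any increasing union of finite--dimensional complex Lie algebras. Angle brackets $\langle\gs,x\rangle$ with a subalgebra as first entry denote the Lie algebra generated.

\begin{lemma}\label{absorb}
A locally solvable subalgebra $\gn$ normalized by a Borel subalgebra $\gb$ lies in $\gb$. Hence a parabolic subalgebra contains every locally solvable subalgebra that it normalizes.
\end{lemma}

\begin{proof}
A finite--dimensional subalgebra of $\gb+\gn$ meets $\gn$ in a solvable ideal with solvable quotient. So $\gb+\gn$ is locally solvable.
\end{proof}

\begin{definition}{\rm
Let $\gp\subset\gg$ be a subalgebra, and $\gs\subset\gp$ a finite--dimensional solvable subalgebra. We say that $\gs$ \emph{forces} $x\in\gg$ if $\langle\gs',x\rangle$ is locally solvable for every locally solvable $\gs'$ with $\gs\subset\gs'\subset\gp$. We call $\gp$ \emph{fully parabolic} if every such $\gs$ lies in a Borel subalgebra of $\gg$ that is contained in $\gp$.} \hfill$\diamondsuit$
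\end{definition}

It is enough to test finite--dimensional $\gs'$. A forced element stays forced when $\gs$ is enlarged.

\begin{lemma}\label{force}
If all forced elements lie in $\gp$, then $\gp$ is fully parabolic.
\end{lemma}

\begin{proof}
The set $X_n(\gs)=\{x\in\gg_n\mid\langle\gs,x\rangle\text{ is solvable}\}$ is Zariski closed, because inside a fixed $\gg_m$ solvability is the vanishing of a fixed term of the derived series. It shrinks as $\gs$ grows. Starting from any $\gs_0$, choose finite--dimensional solvable subalgebras $\gs_{n-1}\subset\gs_n\subset\gp$ with $X_n(\gs_n)$ minimal. Then $\gs_n$ forces every element of $X_n(\gs_n)$. If $\gb$ is a Borel subalgebra of $\gg$ containing $\bigcup\gs_n$, we get $\gb\cap\gg_n\subset X_n(\gs_n)\subset\gp$ for all $n$.
\end{proof}

\subsection{Locally Finite Associative Algebras}

Let $A$ be a locally finite associative $\C$--algebra of countable dimension. We use three elementary facts.
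\begin{itemize}
\item The associative algebra generated by a locally solvable Lie subalgebra is locally solvable, and its nilpotent elements form an ideal. This is Lie's Theorem.
\item A subalgebra spanned by nilpotent elements is nil. Indeed, all powers of a given element have trace zero in a faithful representation of a large enough finite--dimensional subalgebra.
\item If $uv$ is nilpotent, so is $vu$.
\end{itemize}
By the first fact, Borel subalgebras of $\ggl(A)$ are associative. So a fully parabolic subalgebra is closed under squaring, and is associative as well.

Let $P\subset A$ be an associative subalgebra and $J$ its largest nil ideal. Put
$$\bar P=P/J,\qquad \bar A=\{a\in A\mid aJ+Ja\subset J\}/J .$$
A superscript $+$ on an algebra means that a unit is adjoined. A \emph{nil bimodule} is a nil subalgebra $N\subset A$ with $PN+NP\subset N$. An algebra is \emph{locally semisimple} if it is an increasing union of finite--dimensional semisimple algebras.

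\begin{theorem}\label{linear}
Suppose that $\bar P$ is locally semisimple. Then $P$ is fully parabolic in $\ggl(A)$ if and only if

{\rm (i)} every nil bimodule lies in $P$, and

{\rm (ii)} for every idempotent $e\in\bar P^+$, the commutant of $e\bar Pe$ in $e\bar Ae$ lies in $\bar P$.

\noindent If $\bar P$ is the sum of its center and its simple ideals, then $P$ is parabolic if and only if {\rm (i)} and {\rm (ii)} hold.
\end{theorem}

\begin{proof}
Assume (i) and (ii), and let $\gs$ force $x$. By (i), every nil bimodule lies in $J$. Since $\gs+J$ is locally solvable, all products $j_1xj_2x\cdots j_kx$ with $j_i\in J$ are nilpotent. After a cyclic permutation, so are the products $j_1x\cdots j_kxp$ with $p\in P^+$. Hence $J+\sum_{k\geqq1}(Jx)^kP^+$ is a nil bimodule, and $Jx\subset J$. Similarly $xJ\subset J$. So $x$ has an image $\bar x\in\bar A$.

Choose a finite--dimensional semisimple $F\subset\bar P^+$ containing $1$ and the image of $\gs$. Let $Q$ be the commutant of $F$ in $\bar P^+$, and let $e\in Q$ be an idempotent. The preimage in $P$ of $e\bar P(1-e)$ is nil and normalized by $\gs$. So all products of elements $\bar x\,ep(1-e)$, with $p\in\bar P^+$, are nilpotent. Put $y=(1-e)\bar xe$. Every word
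\begin{equation}\label{word}
p_0\,y\,p_1\,y\cdots y\,p_k\qquad(k\geqq1,\ p_i\in\bar P^+)
\end{equation}
is a cyclic permutation of such a product. The preimage of the span of these words is therefore a nil bimodule, so $y=0$. Exchanging $e$ and $1-e$, we see that $\bar x$ commutes with $e$. As $Q$ is locally semisimple it is spanned by idempotents, so $\bar x$ commutes with $Q$.

Let $e^i_{ab}$ be matrix units for the simple factors of $F$, and $e_i=e^i_{11}$. Since $Q$ contains the center of $F$,
\begin{equation}\label{units}
\bar x=\sum e^i_{a1}\,x^i_{ab}\,e^i_{1b},\qquad\text{where } x^i_{ab}=e^i_{1a}\,\bar x\,e^i_{b1}\in e_i\bar Ae_i .
\end{equation}
Each $x^i_{ab}$ commutes with $e_iQe_i=e_i\bar P^+e_i$, so it lies in $\bar P$ by (ii). Thus $x\in P$, and Lemma \ref{force} applies.

Conversely let $\gb\subset P$ be a Borel subalgebra of $\ggl(A)$. Lemma \ref{absorb} gives (i) and $J\subset\gb$. Then $\bar\gb=\gb/J$ is a Borel subalgebra of $\ggl(\bar A)$. Let $c\in e\bar Ae$ commute with $e\bar Pe$. We must show that $c\in\bar P$.

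If $P$ is fully parabolic, we may choose $\gb$ with $e\in\bar\gb^+$. Let $B\subset\bar\gb^+$ be a finite--dimensional subalgebra containing $1$ and $e$, and let $R$ be generated by $B$ and $c$. Then $c$ is central in $eRe$. If $X$ is a simple $R$--module, $eX$ is zero or simple over $eRe$, so $c$ acts on $X$ as a multiple of $e$. Thus $X$ is simple over $B$, hence one--dimensional. This shows that $\langle\bar\gb,c\rangle$ is locally solvable, so $c\in\bar\gb$.

Finally suppose only that $P$ is parabolic, and that $\bar P=Z+\bigoplus B_i$ with $Z$ the center and the $B_i$ simple ideals. By Lemma \ref{absorb}, $\bar\gb$ contains the commutant of $\bar P$ in $\bar A$, and also the projections of $\bar\gb\cap\bigoplus B_i$ to the $B_i$. So $\bar\gb=Z+\bigoplus(\bar\gb\cap B_i)$, and by maximality each $\bar\gb\cap B_i\neq0$.

First let $0\neq e\in B_i$. Define a map of $\bar P$--bimodules
\begin{equation}\label{phi}
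\varphi:B_i=B_ieB_i\to\bar A,\qquad \varphi\Bigl(\sum a_jea_j'\Bigr)=\sum a_jca_j' .
\end{equation}
To see that it is well defined, suppose $\sum a_jea'_j=0$ and put $w=\sum a_jca'_j$. For $u,v\in B_i$ we have $euwve=c\,eu(\sum a_jea'_j)ve=0$. Since $B_ieB_i$ contains a two--sided unit for $w$, we get $w=0$.

If finitely many $z\in\bar\gb\cap B_i$ have the common unit $g\in B_i$, then $\varphi(z)=z\varphi(g)=\varphi(g)z$. So $\varphi(\bar\gb\cap B_i)$ generates a locally solvable Lie algebra. It is normalized by $\bar\gb$, so it lies in $\bar\gb$. Now $\varphi^{-1}(\bar P)$ is a nonzero ideal of $B_i$, hence all of $B_i$. Therefore $c=\varphi(e)$ lies in the center $\C e$ of $eB_ie$.

Now let $e$ be arbitrary. For any finite set of elements $a\in B_i$, local semisimplicity gives an idempotent $f\in eB_ie$ with $fa=ea$ and $af=ae$. The previous case applies to $f$ and $cf$. So there are scalars $\lambda_i$ with $ca=\lambda_iea$ and $ac=\lambda_iae$ for all $a\in B_i$. Write $e=z+\sum u_i$ with $z\in Z+\C1$ and $u_i\in B_i$. Then $c-\sum\lambda_iu_i$ commutes with $Z$ and with every $B_i$. It therefore lies in $\bar\gb$, and $c\in\bar P$.
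\end{proof}

For $\ggl(\infty;\C)$, the stabilizers of taut couples in \cite{DCP,DCPW} satisfy the hypothesis of the last assertion. So (i) and (ii) are a form of that description which makes sense in any $A$. For simple $P$ there is also an orthogonal and symplectic version.

\begin{theorem}\label{simple}
Let $A$ be unital, and let $P\ni1$ be an infinite--dimensional simple locally semisimple subalgebra.

{\rm (a)} $P$ is parabolic in $\ggl(A)$ if and only if its commutant in $A$ is $\C$ and there is no nonzero nil bimodule.

{\rm (b)} Let $*$ be an involution of $A$ preserving a semisimple exhaustion of $P$. Then $\gu(P)$ is parabolic in $\gu(A)$ if and only if the commutant of $P$ in $A$ is $\C$ and there is no nonzero $*$--stable nil bimodule.
\end{theorem}

\begin{proof}
If the commutant is $\C$, then $\varphi(1)$ in \eqref{phi} is a scalar, so (ii) holds. Now (a) follows from Theorem \ref{linear}.

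For (b), suppose that $\gu(P)$ contains a Borel subalgebra $\gb$ of $\gu(A)$. Let $N$ be a $*$--stable nil bimodule. By Lemma \ref{absorb} its skew elements lie in $N\cap P=0$. So $pw=wp^*$ for $p\in P$ and $w\in N$. This gives $[P,P]N=0$, so $N=0$. Similarly the commutant of $P$ has no nonzero skew element. If $c$ is a symmetric element of the commutant, then $\C[c]\gb$ is a locally solvable subalgebra of $\gu(A)$, so $c\gb\subset\gb$. As $P\gb P=P$, we get $c\in P$, so $c$ is a scalar.

Conversely assume the two conditions, and let $\gs$ force $x\in\gu(A)$. Take $F\subset P$ and its commutant $Q\subset P$ as before, both $*$--stable. The algebra $Q\cong\bigoplus e_iPe_i$ has no nonzero finite--dimensional module. So it is a union of $*$--stable finite--dimensional semisimple algebras $Q'$ whose simple modules $W_i$ all have dimension at least $5$. The involution of $Q'$ is the adjoint for a nondegenerate form on $\bigoplus W_i$.

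Let $u$ and $v$, each in some $W_i$, span an isotropic subspace. That subspace is the image of an idempotent $e\in Q'$ with $ee^*=e^*e=0$, and $f=1-e-e^*\neq0$. Put $t=e-e^*$. The sum of $\gs$, $\C t$ and the positive eigenspaces of $\ad t$ in $\gu(P)$ is locally solvable. The associative algebra that it generates contains $e$, $ePf$ and $fPe^*$, and hence $ePfPe^*=ePe^*$. So the words \eqref{word} in $y=e^*xe=-y^*$ span a $*$--stable nil bimodule, and $y=0$.

Decompose $A$ as a $Q'$--bimodule. We have shown that each component $\xi\in\Hom(W_j,W_i)$ of $x$ satisfies $(u,\xi v)=0$ for all such $u,v$. For fixed isotropic $v$ the admissible $u$ span $v^\perp$, so $\xi v\in\C v$. Hence $\xi=0$ if $i\neq j$, and $\xi$ is scalar if $i=j$. So $x$ commutes with $Q$, and \eqref{units} gives $x\in P$. Apply Lemma \ref{force}.
\end{proof}

\begin{remark}{\rm
Let a finite group $\Gamma$ act on $P$ so that each $\gamma\neq1$ is outer, and let $A=P\rtimes\Gamma$. The bimodules $P\gamma$ are simple and pairwise non--isomorphic. So the commutant of $P$ is $\C$, and every nonzero sub--bimodule of $A$ contains an invertible element. Thus $P$ is parabolic in $\ggl(A)$, although it has an invariant complement.} \hfill$\diamondsuit$
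\end{remark}

\subsection{Non--Diagonal Lie Algebras}

We return to a locally simple $\gg=\bigcup\gg_n$. The \emph{index} of a semisimple subalgebra of $\gg_n$ is the sum of the Dynkin indices \cite{Dy} of its simple ideals.

\begin{theorem}\label{index}
Let $\gg$ be non--diagonal. Let $\gk=\bigcup\gk_n$ be an infinite--dimensional increasing union of semisimple subalgebras $\gk_n\subset\gg_n$ of bounded index. Then $\gk$ is parabolic in $\gg$.
\end{theorem}

The plan is to attach to a forced element an element of $U(\gg)$ that is nilpotent of bounded order on every $V_m$, and to conclude that it vanishes. We use the theorem of Penkov and Petukhov \cite{PP}: \emph{if $\gg$ is non--diagonal, the augmentation ideal is the only nonzero proper two--sided ideal of $U(\gg)$.}

\begin{lemma}\label{faithful}
If $\gg$ is non--diagonal, each finite--dimensional subspace of $U(\gg)$ injects into $\End V_m$ for all large $m$.
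\end{lemma}

\begin{proof}
Fix $0\neq w\in\gg$. Since $U(\gg)$ is a domain, we may multiply by $w$ and assume that the subspace lies in the augmentation ideal. That ideal is a simple bimodule of countable dimension, so its endomorphisms are scalars. Let $u_i$ be a basis of the subspace. The Jacobson density theorem gives $T_j\in U(\gg)\otimes U(\gg)^{\rm op}$ with $T_ju_i=\delta_{ij}w$. Take $m$ so large that all these elements come from $\gg_m$. If $\sum\lambda_iu_i$ annihilates $V_m$, so does each $\lambda_jw$, and $\lambda_j=0$.
\end{proof}

Next we simplify $\gk$. The number of simple ideals of $\gk_m$ is bounded. Order them by rank, and pass to a subsequence in which each rank is either at most some constant $r$ or tends to infinity. The sums of the ideals of rank greater than $r$ are again nested, and it suffices to show that their union is parabolic. So we assume that all the ranks tend to infinity.

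The Dynkin index of a module is additive, and is at least $1$ for a nontrivial module. For nontrivial simple modules other than the natural module and its dual, it tends to infinity with the rank. So there is a constant $\nu$ such that, for large $m$,
\begin{equation}\label{decomp}
V_m=V_m^{\gk_m}\oplus\bigoplus\nolimits_i W_i\otimes M_i,\qquad M=\bigoplus\nolimits_i M_i,\qquad\dim M\leqq\nu .
\end{equation}
Here the $W_i$ are pairwise non--isomorphic, and each is the natural module of one simple ideal of $\gk_m$, or the dual of that module. For $y\in\End V_m$, $\phi\in W_i^*$ and $w\in W_j$, write $y[\phi,w]\in\Hom(M_j,M_i)\subset\End M$ for the corresponding matrix entry.

Let $S$ be the anti--automorphism of $U(\gg)$ equal to $-1$ on $\gg$.

\begin{lemma}\label{commute}
Let $\gh=\gk_n\subset\gf=\gk_{n'}$, and let $x\in\gg$ be forced, relative to $\gk$, by a solvable $\gs\subset\gh$. Suppose that $c\in U(\gf)$ commutes with $\gh$, that $S(c)=c$, and that $c$ is diagonalizable on all finite--dimensional $\gf$--modules. Then $[x,c]=0$ in $U(\gg)$.
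\end{lemma}

\begin{proof}
Let $m$ be large. By a \emph{piece} we mean a nonzero $\gh$--submodule of some $W_i$ or $W_i^*$ on which $c$ acts by a scalar, called its \emph{value}, and which is isotropic if $W_i$ is self--dual.
\smallskip

\emph{Step 1. Let $E_a\subset W_{j_a}$ and $E'_a\subset W^*_{i_a}$, for $1\leqq a\leqq q$, be pieces with $2q$ distinct values. If $w_a\in E_a$ and $\phi_a\in E'_a$, then the $x[\phi_a,w_a]$ generate a nilpotent subalgebra of $\End M$.}

Let $\gl$ be a simple ideal of $\gk_m$ with natural module $W$, and form $\widehat W$ as in Section \ref{sec1}. It has an invariant form, for which $c$ is self--adjoint. So those of our pieces that lie in $\widehat W$ span an isotropic subspace. When $j_a=i_b$, $w\in E_a$ and $\phi\in E'_b$, the relevant ideal $\gl$ contains the operator $w\otimes\phi\mp\phi\otimes w$ on $\widehat W$. These operators span an abelian subalgebra $\ga\subset\gk_m$, normalized by $\gh$.

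If $W_{j_a}$ is self--dual, the eigenspace of $c$ containing $E_a$ is a nondegenerate $\gh$--module. So it contains an isotropic submodule dual to $E_a$. Let $t_a\in\gl$ be $1$ on $E_a$, $-1$ on that dual, and $0$ on the orthogonal complement of their sum. The $t_a$ commute with $\gh$ and with one another, and they normalize $\ga$. Thus $\gs+\sum\C t_a+\ga$ lies in a Borel subalgebra $\gs'$ of $\gk_m$. Since $x$ is forced, the algebra $R\subset\End V_m$ generated by $\gs'$ and $x$ is triangular in some basis.

For $j_a=i_b=j$, let $T_{ab}$ act as $(w_a\otimes\phi_b)\otimes1$ on $W_j\otimes M_j$, and as zero on the other summands of \eqref{decomp}. Then $T_{ab}\in R$. Indeed, if $W_j$ is self--dual, multiply $w_a\otimes\phi_b\mp\phi_b\otimes w_a$ on the left by $t_a$. If not, multiply it by the projection onto $W_j\otimes M_j$. That projection is a polynomial in a Cartan subalgebra of $\gs'$, because the weights of $W_j$ occur in no other summand.

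As $T_{ab}^2=0$, it is strictly triangular. Hence
$$\tr\bigl(x[\phi_{a_1},w_{a_1}]\cdots x[\phi_{a_k},w_{a_k}]\bigr)=\tr\bigl(xT_{a_1a_2}\,xT_{a_2a_3}\cdots xT_{a_ka_1}\bigr)=0$$
whenever the $T$'s are all defined. Otherwise the left side vanishes for trivial reasons. This proves Step 1.
\smallskip

\emph{Step 2.} For finite $X\subset\C$, let $\Sigma(X)\subset\End M$ be the span of all $x[\phi,w]$ with $\phi$ and $w$ in pieces whose values are distinct and not in $X$. We claim that $X$ can be chosen with $|X|\leqq2\nu^4$ and $\Sigma(X)^\nu=0$.

Start with $X=\emptyset$. If adding at most $2\nu^2$ numbers to $X$ makes $\Sigma(X)$ smaller, add them. This can happen at most $\nu^2$ times. When it stops, choose a basis of $\Sigma(X)$ from the elements $x[\phi,w]$, one at a time, always avoiding the values already used. That is possible because fewer than $2\nu^2$ values have been used at each stage. Step 1 applies to this basis, and the claim follows.
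\smallskip

\emph{Step 3.} Choose $n''\geqq n'$ so that $\gk_{n''}$ has $p>\dim\gf$ positive roots. Its simple module of highest weight $j\rho$ has dimension $(j+1)^p$. A multiplicity free $\gf$--module with weights of size $O(j)$ has dimension $O(j^{\dim\gf})$. So some simple $\gk_{n''}$--module is not multiplicity free over $\gf$. Since $U(\gk_{n''})^\gf$ maps onto its $\gf$--endomorphisms, there is a nonzero commutator $d$ of two elements of $U(\gk_{n''})^\gf$. It does not depend on $m$, and it commutes with $c$.

Both $d$ and $S(d)$ preserve $\gf$--isotypic components and kill those of multiplicity one. In a self--dual $W_i$, every other isotypic component is a sum of isotropic $\gf$--submodules, and each of these is a sum of pieces. Consequently, on any $W_i$ or $W_i^*$, both $d$ and $S(d)$ carry the $\lambda$--eigenspace of $c$ into the sum of the pieces of value $\lambda$.

With $X$ as in Step 2, put
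$$\chi(c)=\prod\nolimits_{\lambda\in X}(c-\lambda),\qquad y=\chi(c)\,d\,[x,c]\,d\,\chi(c)\in U(\gg).$$
If $\phi$ and $w$ are eigenvectors of $c$ with eigenvalues $\lambda$ and $\mu$, then
$$y[\phi,w]=\chi(\lambda)\chi(\mu)(\mu-\lambda)\,x[S(d)\phi,dw]\in\Sigma(X).$$
Also $d$ kills $V_m^{\gk_m}$. So $y^\nu$ annihilates $V_m$. Although $X$ depends on $m$, its size is bounded, so $y^\nu$ lies in a fixed finite--dimensional subspace of $U(\gg)$. By Lemma \ref{faithful}, $y^\nu=0$ when $m$ is large. As $U(\gg)$ is a domain, either $[x,c]=0$ or $\chi(c)=0$. In the latter case $c$ is a scalar, and again $[x,c]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
Let $x$ be forced by $\gs\subset\gh=\gk_n$. By Lemma \ref{force} it suffices to prove that $x\in\gh$. Take any $\gf=\gk_{n'}$ so large that its nonzero adjoint orbits all have dimension greater than $\dim\gh$.

Choose nested compact real forms of $\gh$ and $\gf$. Let $q\in\mathrm{Sym}(\gf)^\gh$ be homogeneous of even degree and real for the compact form. Its symmetrization in $U(\gf)$ is fixed by $S$ and is hermitian on unitary modules, so Lemma \ref{commute} applies. Symmetrization is $\gg$--equivariant, so $(\ad x)q=0$ in $\mathrm{Sym}(\gg)$. Taking linear combinations, and squaring the invariants of odd degree, we see that $\ad x$ kills all of $\mathrm{Sym}(\gf)^\gh$.

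Apply this to $\sum\xi_i^2$, where $\xi_i$ is an orthonormal basis of $\gf$. We get $\sum\xi_i[x,\xi_i]=0$, so $[x,\gf]\subset\gf$. Thus $x$ acts on $\gf$ as some $x'\in\gf$.

A connected semisimple group has no nontrivial characters, so its rational invariants on $\gf$ are quotients of polynomial invariants. By Rosenlicht's theorem they separate generic orbits; see \cite{PV}. Hence $[x',\xi]\in[\gh,\xi]$ for generic $\xi\in\gf$. In other words, the centralizers of the elements $x'-\eta$, $\eta\in\gh$, cover a dense subset of $\gf$. If $x'\notin\gh$, they all have codimension greater than $\dim\gh$, which is impossible. So $x'\in\gh$.

Now $x'$ is determined by the action of $x$ on $\gh$, so it does not depend on $n'$. Therefore $z=x-x'$ centralizes $\gk$. It acts on $\bigoplus W_i\otimes M_i$ through an endomorphism of $M$, whose characteristic polynomial $\psi$ has degree at most $\nu$. For fixed $0\neq w\in\gh$, the element $w\,\psi(z)$ annihilates $V_m$. By Lemma \ref{faithful}, $\psi(z)=0$ in $U(\gg)$ for large $m$. So $z=0$.
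\end{proof}

\begin{corollary}\label{fixed}
Let a reductive algebraic group $\Gamma$ act faithfully on $\gg$ by automorphisms, preserving each $\gg_n$ and acting algebraically on it. If $\gg$ is non--diagonal, then $\gg^\Gamma$ is parabolic if and only if $\Gamma$ is finite. If $\gg$ is diagonal, it has an inner automorphism of order $3$ whose fixed algebra is not parabolic.
\end{corollary}

\begin{proof}
If $\Gamma$ is infinite, a one--dimensional torus in $\Gamma$ grades $\gg$ nontrivially. The positive part is nonzero, locally nilpotent and normalized by $\gg^\Gamma$. So $\gg^\Gamma$ is not parabolic, by Lemma \ref{absorb}.

Let $\Gamma$ be finite. The subgroup preserving the simple factors of $A_n$ acts projectively on $V_n$, and its commutant is the image of $A_n^\Gamma$. So $V_n$ has length at most $|\Gamma|$ over the semisimple algebra $A_n^\Gamma$. Now $\gu(A_n^\Gamma)$ is a sum of general linear, orthogonal and symplectic algebras, acting naturally on the simple $A_n^\Gamma$--modules. Its derived algebra $[\gg_n^\Gamma,\gg_n^\Gamma]$ therefore has bounded index and unbounded dimension. Apply Theorem \ref{index}.

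If $\gg$ is diagonal, take $n$ large and a nonzero semisimple $t\in\gg_n$ with eigenvalues in $\{0,\pm1\}$ on $V_n$. The eigenvalues of $\ad t$ on $\gg$ lie in $\{0,\pm1,\pm2\}$. So the fixed algebra of $\exp(\frac{2\pi i}{3}\ad t)$ is the centralizer of $t$, and the argument of the first paragraph applies.
\end{proof}

\section{Real Parabolic Subalgebras}\label{sec3}

Let $\gg_\R=\bigcup\gg_{n,\R}$, where the $\gg_{n,\R}$ are nested noncompact real forms of the $\gg_n$. A Cartan involution of $\gg_{n,\R}$ extends to one of $\gg_{n+1,\R}$ \cite{M}. Fix such a sequence, with limit $\theta$. Its fixed algebra $\gk_\R$ is the Lie algebra of the direct limit of maximal compact subgroups, which we call the \emph{maximal compact subgroup}. Write $\gg=\gk+\gm$ and $\gg_n=\gk_n+\gm_n$ for the complexified Cartan decompositions. Each term is of one of three kinds.
\medskip

\noindent\underline{First kind:} $\gsl(p;\R)$ or $\gsl(p;\HH)$. Then $\gk_n$ is $\gso(V_n)$ or $\gsp(V_n)$, and $\gm_n$ consists of self--adjoint operators.
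\smallskip

\noindent\underline{Second kind:} $\gso(p,q)$ or $\gsp(p,q)$. Then $V_n=V^+\oplus V^-$ orthogonally, $\gk_n$ is the stabilizer of both summands, and $\gm_n$ exchanges them.
\smallskip

\noindent\underline{Third kind:} $\gsu(p,q)$, $\gsp(p;\R)$ or $\gso^*(2p)$. Then $V_n=V^+\oplus V^-$, and $\gk_n$ preserves each summand and maps onto $\ggl(V^\pm)$. Here $\gm_n=\gm_n^+\oplus\gm_n^-$, with simple $\gk_n$--modules $\gm_n^\pm\subset\Hom(V^\mp,V^\pm)$.
\medskip

The hermitian algebras are those of the third kind and the $\gso(2,q)$. An inclusion between them is \emph{holomorphic} if it carries the holomorphic tangent space $\gm_n^+$ into $\gm_{n+1}^+$.

\begin{theorem}\label{real}
The subalgebra $\gk_\R$ is parabolic in $\gg_\R$ if and only if none of the following holds.

{\rm (F)} $\gg$ is finitary.

{\rm (H)} Almost all $\gg_{n,\R}$ are hermitian, and their complex structures can be chosen so that almost all the inclusions are holomorphic.

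{\rm (L)} Almost all $\gg_{n,\R}$ are of the first kind, and almost all the inclusions are diagonal with $l_nr_n=0$.
\end{theorem}

\begin{proof}
We first show that $\gk$ is not parabolic in these three cases. In case (H) it normalizes the abelian subalgebra $\bigcup\gm_n^+$, so Lemma \ref{absorb} applies.

In case (F) we use \cite[Theorem 2.7 and Remark 2.3]{DCPW}. They imply that a proper parabolic subalgebra preserves a nonzero proper subspace of a defining representation, which is isotropic or coisotropic if $\gg$ is orthogonal or symplectic. We may assume that (H) fails, so the terms are eventually of the first or second kind. For the first kind, $\gk$ is irreducible on the defining representations. For the second, its only nonzero proper invariant subspaces are the limits of the $V^\pm$, which are nondegenerate. So $\gk$ is not parabolic.

In case (L), with $\gg$ not finitary, choose the $V_n$ so that $r_n=0$. Then $\gg$ lies in $B=\bigcup\End V_n$ and contains its nilpotent elements. The map $-\theta$ extends to an involution of $B$, and $\gk=\gu(B)$. Suppose that $\gb\subset\gk$ is a Borel subalgebra of $\gg$. Let $N$ be the ideal of nilpotent elements in the associative algebra generated by $\gb$. By Lemma \ref{absorb}, $N\subset\gb$. So $N$ is an associative algebra of skew elements. It is therefore anticommutative, and $N^3=0$.

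If $N=0$, then $\gb$ is abelian and consists of semisimple elements. For $0\neq t\in\gb$, the eigenspaces of $\ad t$ with eigenvalues in a suitable open half--plane then contradict Lemma \ref{absorb}. So $N\neq0$, and $Z=\{z\in N\mid zN=Nz=0\}$ is nonzero. The space $ZBZ$ has square zero and is normalized by $\gb$, so it consists of skew elements. Thus $zaz=0$ for all $z\in Z$ and all $a=a^*\in B$. This says that all symmetric forms, or all antisymmetric forms, vanish on $zV_m$. So $z$ has rank at most $1$ on every $V_m$, a contradiction.
\smallskip

Conversely suppose that $\gk$ is not parabolic and $\gg$ is not finitary. We must prove (H) or (L). By Corollary \ref{fixed}, $\gg$ is diagonal. By Lemma \ref{force}, some $x\notin\gk$ is forced. We may take $n$ as large as we like, with $x\in\gg_n$ forced by a Borel subalgebra $\gs$ of $\gk_n$. Since $\langle\gs,x\rangle$ is solvable, $x$ is orthogonal to $[\gs,\gs]$ for the trace form. So its $\gk_n$--component lies in $\gs$. Subtracting that component, we may assume $0\neq x\in\gm_n$.
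\smallskip

\emph{Claim. Suppose that, for some $m\geqq n$, there is a $\theta$--fixed semisimple $t\in\gu(A_m)$ that commutes with $\gk_n$ and has eigenvalues in $\{0,\pm1\}$ on $V_m$. If the component $y$ of $x$ in the $(-2)$--eigenspace of $\ad t$ is nonzero, then {\rm (H)} holds.}

Let $j\geqq m$. The eigenvalues of $t$ on $V_j$ still lie in $\{0,\pm1\}$, and $t$ differs by a scalar on $V_j$ from an element $t_j\in\gk_j$. Write $\gk_j(i)$ for the eigenspaces of $\ad t$ in $\gk_j$. The algebra $\gs'=\gs+\C t_j+\gk_j(2)$ is solvable. So $\langle\gs',x\rangle$ is solvable, and it contains $y$. By Lie's Theorem, $\tr(yaya')=0$ on $V_j$ for all $a,a'\in\gk_j(2)$.

Since $y\in\gm$ and $y^2=0$, we have $yay=-\frac12[y,[y,a]]\in\gk_j(-2)$. The trace form pairs $\gk_j(-2)$ nondegenerately with $\gk_j(2)$, so $yay=0$. For $a\in\gk_j(i)$ with $i\neq2$ this is automatic. Thus
\begin{equation}\label{yky}
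y\,\gk_j\,y=0\quad\text{on }V_j\text{ for all }j\geqq m.
\end{equation}

For a term of the first kind, \eqref{yky} says that all antisymmetric forms, or all symmetric forms, vanish on $yV_j$. For the second kind it says the same of $yV^+$ and of $yV^-$. In both cases $y$ has rank at most $2$. So all terms with $j$ large are of the third kind. There we write $y=y^++y^-$ with $y^\pm\in\gm_j^\pm$. Then \eqref{yky} gives $y^-\ggl(V^+)y^+=0$, so one of $y^\pm$ is zero. Choose the signs so that $y\in\gm_j^+$. Then $\gm_j^+$ is the $\gk_j$--module generated by $y$, and these modules are nested. The Claim is proved.
\smallskip

It remains to find $t$ when (L) fails. If some term with $m\geqq n$ is of the third kind, let $t$ be $1$ on one of $V^\pm$ and $-1$ on the other. One of the two choices gives $y\neq0$.

For a term of the first or second kind it is enough to find an isotropic $\gk_n$--submodule $E\subset V_m$ with $(E,xE)\neq0$, where $E=E^+\oplus E^-$ with $E^\pm\subset V^\pm$ for the second kind. We then let $t\in\gk_m$ be $1$ on $E$, $-1$ on a dual isotropic submodule of the same form, and $0$ on the orthogonal complement of their sum.

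Suppose that infinitely many terms are of the second kind. The simple $\gk_n$--modules occurring in the $V_m$ come from a fixed finite list. Isotypic components of multiplicity at least $2$ are spanned by isotropic submodules. So the isotropic $\gk_n$--submodules span a subspace of bounded codimension in each of $V^+$ and $V^-$. The rank of the pairing $(u,xv)$ on $V^+\times V^-$ tends to infinity. So for large $m$ there are isotropic submodules $E^\pm\subset V^\pm$ with $(E^+,xE^-)\neq0$.

Finally suppose that all terms from the $n$th on are of the first kind. As (L) fails, both $V_n$ and $V_n^*$ occur at least twice in some $V_m$. The $\gk_m$--invariant form satisfies $(\xi u,v)=-(u,\theta(\xi)v)$ for $\xi\in\gg_m$, and $V_n^*$ is the twist of $V_n$ by $\theta$. So the $\gg_n$--isotypic components of $V_m$ are mutually orthogonal. As a $\gk_n$--module the sum of the two nontrivial ones is $V_n\otimes(L^+\oplus L^-)$, and $x$ acts there as $x\otimes\diag(1,-1)$. The spaces $L^\pm$ carry nondegenerate forms of the same parity. Let $L$ be the graph of an anti--isometry from a nondegenerate plane in $L^+$ to one in $L^-$. Then $E=V_n\otimes L$ is isotropic and $(E,xE)\neq0$.
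\end{proof}

\begin{remark}{\rm
The maximal compact subgroup is parabolic in the limit of the groups $SO_0(2^n,2^n)$ under $g\mapsto\diag(g,g)$. It is also parabolic in the limits of real special linear groups under $g\mapsto\diag(g,{}^tg^{-1})$ and under $g\mapsto S^2g$. It is not parabolic in the limit of the $SL(2^n;\R)$ under $g\mapsto\diag(g,g)$.} \hfill$\diamondsuit$
\end{remark}

\section{A Geometric Interpretation}\label{sec4}

Let $G=\bigcup G_n$ be a union of connected algebraic groups with Lie algebras $\gg_n$. Let $G_\R=\bigcup G_{n,\R}$ and $K_\R=\bigcup K_{n,\R}$ be the connected subgroups corresponding to $\gg_\R$ and $\gk_\R$. In \cite[Section 4]{DCPW} the flag ind--manifold of a parabolic subalgebra is the quotient of $G$ by its normalizer, and real parabolic subgroups give rise to totally real $G_\R$--orbits. In finite dimensions the flag manifold is projective and that orbit is compact.

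\begin{theorem}
Suppose that none of {\rm (F)}, {\rm (H)} and {\rm (L)} holds. Then $G$ has a flag ind--manifold $Z=\varinjlim Z_n$ in which every $Z_n$ is an affine variety, and in which the $G_\R$--orbit of the base point is totally real and is the riemannian symmetric space $G_\R/K_\R$.
\end{theorem}

\begin{proof}
By Theorem \ref{real}, $\gk$ is parabolic. Let $\widetilde K$ be its normalizer, $Z=G/\widetilde K$, and $Z_n$ the $G_n$--orbit of the base point. The closed subgroup $\widetilde K\cap G_n$ normalizes $\gk_n$ and contains the connected group with Lie algebra $\gk_n$. As $\gk_n$ is its own normalizer in $\gg_n$, this subgroup has Lie algebra $\gk_n$. It is therefore reductive, and $Z_n$ is affine. The normalizer of $\gk_{n,\R}$ in $G_{n,\R}$ is $K_{n,\R}$, so the real orbit in $Z_n$ is $G_{n,\R}/K_{n,\R}$. Its tangent space $\gm_n\cap\gg_\R$ is a real form of the tangent space $\gm_n$ of $Z_n$.
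\end{proof}

\end{document}
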